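\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cl}{\mathcal{L}}

\begin{document}

\title{\bf Decay and extinction for a singular diffusion equation with
gradient absorption: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Iagar and Lauren\c{c}ot on the
non-negative solutions to
$$
\partial_t u-\Delta_p u+|\nabla u|^q=0 \quad\mbox{ in }\;\;
(0,\infty)\times\RR^N, \qquad \frac{2N}{N+1}<p<2,
$$
with rapidly decaying initial data. These solutions decay algebraically
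for $p/2<q<p-N/(N+1)$, decay exponentially for $q=p/2$, and vanish in
finite time for $0<q<p/2$. All three statements follow from comparison
with one explicit supersolution, a stationary power of $|x|$ capped by a
cone of radius $R(t)$. The radius solves $R'=cR^\nu$, and the three
behaviors correspond to $\nu<1$, $\nu=1$, and $\nu>1$. No gradient
estimate is needed.
\end{abstract}

\section{Introduction}

This paper is concerned with the large time behavior of non-negative
solutions to the Cauchy problem
\begin{align}
\cl u:=\partial_t u-\Delta_p u+|\nabla u|^q&=0,
 && (t,x)\in(0,\infty)\times\RR^N, \label{eq1}\\
u(0,x)&=u_0(x), && x\in\RR^N, \label{ic}
\end{align}
where $N\ge1$, $1<p<2$, $q>0$,
$\Delta_p u=\mathrm{div}(|\nabla u|^{p-2}\nabla u)$, and
\begin{equation}\label{assump}
u_0\in L^1(\RR^N)\cap W^{1,\infty}(\RR^N), \qquad u_0\ge0, \qquad
u_0\not\equiv0.
\end{equation}

Iagar and Lauren\c{c}ot \cite{IL12} found that, for $p>2N/(N+1)$ and
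rapidly decaying data, the exponent $q=p/2$ separates algebraic decay
from finite time extinction. Their main theorem is recalled as
Theorem~\ref{th:main} below. Its proof in \cite{IL12} combines a bound on
the tail of $u$ with an $L^1$--$L^\infty$ smoothing effect. For $q\ne1$
the smoothing effect rests on gradient estimates, obtained by a Bernstein
technique for a regularized equation. The resulting inequality for
$\|u(t)\|_1$ is then analyzed differently in each regime, and small values
of $q$ need an additional comparison between two equations.

The extinction statement was later reproved by comparison with
self-similar supersolutions, for $q<p-1$ in \cite{ILS17} and for all
$q<p/2$ in \cite{IL18}, following the treatment of $p=2$ in \cite{BLSS02}.
These works reach the optimal tail $|x|^{-q/(1-q)}$. The profile used in
\cite{IL18} is $(a+by^{p/(p-1)})^{-\gamma}$. To check that it gives a
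supersolution, one splits the range of $y$ and adjusts four parameters,
and a further lemma deals with the critical point at the origin. For
$q\ge p/2$, self-similar solutions are constructed in \cite{IL13a,IL13b}
through a study of the equation for their profiles, and the convergence
theorem of \cite{IL14} shows that the algebraic rates are sharp.

Our purpose is to obtain the whole theorem from one supersolution which
can be checked in a few lines.

\medskip

\noindent\textbf{Notion of solution.} As in \cite{IL12}, solutions are
viscosity solutions in the sense of \cite{IS,OS}, see
Definition~\ref{def:vs}. Under \eqref{assump}, the problem
\eqref{eq1}-\eqref{ic} has a unique non-negative solution $u$, which is
bounded and uniformly continuous in $[0,\infty)\times\RR^N$, see
\cite[Section~6]{IL12} and \cite[Section~2.1]{IL14}. This only serves to
identify the function under study, as our argument applies to any
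non-negative, bounded, and uniformly continuous subsolution with initial
value $u_0$. The only result we use without proof is the comparison
principle of \cite{OS}, stated as Proposition~\ref{pr:cp}.

\medskip

\noindent\textbf{Main results.} We keep the notation of \cite{IL12},
$$
p_c:=\frac{2N}{N+1}, \qquad q_\star:=p-\frac{N}{N+1}, \qquad
q_1:=\max\left\{p-1,\frac{N}{N+1}\right\},
$$
and note that $q_1<p/2<q_\star$ for $p\in(p_c,2)$. The following
statement is \cite[Theorem~1.2]{IL12}.

\begin{theorem}\label{th:main}
Let $p\in(p_c,2)$ and $q\in(0,q_\star)$. Set $Q:=q$ if $q>q_1$, and let
$Q$ be any number in $(q_1,p/2)$ if $q\le q_1$. Let $u$ be the solution
to \eqref{eq1}-\eqref{ic}, where $u_0$ satisfies \eqref{assump} and
\begin{equation}\label{tailQ}
u_0(x)\le C_0\,|x|^{-(p-Q)/(Q-p+1)}, \qquad x\ne0,
\end{equation}
for some $C_0>0$.
\begin{enumerate}[(i)]
\item If $q\in(p/2,q_\star)$, then
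\begin{equation}\label{alg}
t^{(N+1)(q_\star-q)/(2q-p)}\,\|u(t)\|_1
+t^{(p-q)/(2q-p)}\,\|u(t)\|_\infty\le C, \qquad t>0.
\end{equation}
\item If $q=p/2$, then
\begin{equation}\label{expo}
\|u(t)\|_1+\|u(t)\|_\infty\le C'\,e^{-Ct}, \qquad t>0.
\end{equation}
\item If $q\in(0,p/2)$, then there is $T_{\mathrm e}>0$ such that
$u\equiv0$ in $[T_{\mathrm e},\infty)\times\RR^N$.
\end{enumerate}
The positive constants $C$, $C'$, and $T_{\mathrm e}$ depend only on $N$,
$p$, $q$, and $u_0$ (through $Q$, $C_0$, and $\|u_0\|_\infty$).
\end{theorem}

We deduce it from a pointwise estimate which makes no distinction between
the three regimes.

\begin{theorem}\label{th:point}
Let $p\in(1,2)$, $q>0$, and $s>0$ be such that
\begin{equation}\label{conds}
(s+1)(q-p+1)\le1.
\end{equation}
Let $u$ be the solution to \eqref{eq1}-\eqref{ic}, where $u_0$ satisfies
\eqref{assump} and $u_0(x)\le C_0|x|^{-s}$ for $x\ne0$. There are positive
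constants $K$, $c$, and $R_0$, depending only on $p$, $q$, $s$, $C_0$, and
$\|u_0\|_\infty$, such that
\begin{equation}\label{point}
u(t,x)\le K\,\bigl(\max\{|x|,R(t)\}\bigr)^{-s}, \qquad
(t,x)\in[0,T_*)\times\RR^N,
\end{equation}
where $R$ is the solution to
\begin{equation}\label{ode}
R'=c\,R^\nu, \qquad R(0)=R_0, \qquad \nu:=(s+1)(1-q),
\end{equation}
and $T_*\in(0,\infty]$ is its maximal existence time.
\end{theorem}

The idea is the following. Under \eqref{conds}, a large multiple of
$|x|^{-s}$ is a stationary supersolution outside a ball. Inside the ball
of radius $R$ we replace it by a cone, with height of order $R^{-s}$ and
slope of order $R^{-s-1}$. The $p$-Laplacian of this cone is non-positive
and can be discarded, while the absorption allows the cone to sink at a
speed of order $R^{-(s+1)q}$. Equating this speed with $-(R^{-s})'$ gives
\eqref{ode}. For $q>p-1$ and the largest $s$ allowed by \eqref{conds}, we
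have $\nu=(1-q)/(q-p+1)$, which equals $1$ exactly when $q=p/2$.

Several ingredients are borrowed. The stationary supersolution, with
equality in \eqref{conds}, comes from the proof of
\cite[Lemma~5.1]{IL12}. Proving extinction by a supersolution is the
method of \cite{BLSS02,ILS17,IL18}. Gluing supersolutions along a concave
corner is a standard device for viscosity solutions, see \cite{CIL}, and
the origin is also handled in \cite[Lemma~2.3]{IL18} by showing that no
test function touches there. What we add is the expanding conical cap,
which we have not found in earlier work on \eqref{eq1}.

\medskip

\noindent\textbf{Organization of the paper.} In Section~\ref{sec:point}
we construct the supersolution and prove Theorem~\ref{th:point}.
Theorem~\ref{th:main} follows in Section~\ref{sec:decay} by solving
\eqref{ode}. Section~\ref{sec:visc} recalls the definition of viscosity
solutions and the comparison principle, and checks that the corners of
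the supersolution are harmless.

\section{A pointwise estimate}\label{sec:point}

Let $p$, $q$, $s$, and $u_0$ be as in Theorem~\ref{th:point} and set
$M:=\|u_0\|_\infty$. By \eqref{conds} we have $q-p+1<1$, that is, $q<p$.
We can thus fix $R_0>0$ so large that
\begin{equation}\label{R0}
A:=MR_0^s\ge C_0 \qquad\mbox{and}\qquad
(sM)^{q-p+1}R_0^{p-q}\ge(p-1)(s+1).
\end{equation}
Let $R$ solve \eqref{ode} with $c:=(sA/2)^{q-1}/(s+2)$, and set
$g(t):=(sA/2)\,R(t)^{-s-1}$. Then $R$ is increasing, $g$ is decreasing,
and \eqref{ode} reads
\begin{equation}\label{odeg}
(s+2)\,R'=g^{q-1}.
\end{equation}
For $t\in[0,T_*)$ we define
\begin{equation}\label{W}
W(t,x):=
\begin{cases}
\left(1+\dfrac s2\right)A\,R(t)^{-s}-g(t)\,|x|, & |x|\le R(t),\\[8pt]
A\,|x|^{-s}, & |x|\ge R(t).
\end{cases}
\end{equation}
The two expressions agree for $|x|=R(t)$, and $W$ is bounded and Lipschitz
continuous in $[0,T]\times\RR^N$ for every $T<T_*$.

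\begin{lemma}\label{le:class}
At every point $(t,x)\in(0,T_*)\times\RR^N$ with $|x|\notin\{0,R(t)\}$,
the function $W$ is smooth and satisfies $\nabla W\ne0$ and $\cl W\ge0$.
\end{lemma}

\begin{proof}
Set $r:=|x|$. At such points $W$ is smooth and $\partial_rW<0$, so that
\begin{equation}\label{rad}
\begin{split}
\Delta_pW&=(p-1)\,|\partial_rW|^{p-2}\,\partial_r^2W
-\frac{N-1}{r}\,|\partial_rW|^{p-1}\\
&\le(p-1)\,|\partial_rW|^{p-2}\,\partial_r^2W.
\end{split}
\end{equation}

\noindent\textbf{Case 1: $0<r<R(t)$.} Here $|\nabla W|=g$, and
$\Delta_pW\le0$ by \eqref{rad}. Since $g'\le0$, we infer from
\eqref{odeg} that
$$
\partial_tW=-(s+2)\,g\,R'-g'\,r\ge-(s+2)\,g\,R'=-g^q.
$$
Hence $\cl W\ge0$.

\medskip

\noindent\textbf{Case 2: $r>R(t)$.} Here $\partial_tW=0$,
$|\nabla W|=h:=sA\,r^{-s-1}$, and $\partial_r^2W=(s+1)h/r$. By
\eqref{rad},
$$
\cl W\ge\frac{h^{p-1}}{r}\,\Bigl[r\,h^{q-p+1}-(p-1)(s+1)\Bigr].
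$$
Since $A=MR_0^s$ and $r>R_0$, it follows from \eqref{conds} and
\eqref{R0} that
$$
r\,h^{q-p+1}=(sM)^{q-p+1}R_0^{p-q}
\left(\frac{r}{R_0}\right)^{1-(s+1)(q-p+1)}\ge(p-1)(s+1).
$$
Hence $\cl W\ge0$ again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:point}]
At the points left out by Lemma~\ref{le:class}, $W$ has a concave corner,
so that it is a viscosity supersolution to \eqref{eq1} in
$(0,T_*)\times\RR^N$, see Lemma~\ref{le:visc}. For $|x|\le R_0$ we have
$W(0,x)\ge AR_0^{-s}=M\ge u_0(x)$. For $|x|\ge R_0$ we have
$W(0,x)\ge C_0|x|^{-s}\ge u_0(x)$ by \eqref{R0}. Proposition~\ref{pr:cp}
gives $u\le W$ in $[0,T]\times\RR^N$ for every $T<T_*$, whence
\eqref{point} with $K:=(1+s/2)A$.
\end{proof}

\section{Decay rates and extinction}\label{sec:decay}

We now prove Theorem~\ref{th:main}. In all cases $q\le Q$ and
$p-1<Q<q_\star$. The exponent $s:=(p-Q)/(Q-p+1)$ in \eqref{tailQ} is thus
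positive and satisfies $s+1=1/(Q-p+1)$. Consequently \eqref{conds} holds,
and
\begin{equation}\label{exps}
1-\nu=\frac{Q+q-p}{Q-p+1}, \qquad
s-N=\frac{(N+1)(q_\star-Q)}{Q-p+1}>0.
\end{equation}
Taking the supremum and the integral over $\RR^N$ in \eqref{point}, we
find
\begin{equation}\label{norms}
\|u(t)\|_\infty\le K\,R(t)^{-s}, \qquad
\|u(t)\|_1\le K'\,R(t)^{-(s-N)}, \qquad t\in[0,T_*),
\end{equation}
where $K':=K\int_{\RR^N}(\max\{|y|,1\})^{-s}\,dy$ is finite since $s>N$.

\subsection{Algebraic decay}

\begin{proof}[Proof of Theorem~\ref{th:main}~(i)]
Here $Q=q>p/2$, so that $\nu<1$ by \eqref{exps}. Then $T_*=\infty$ and
$R(t)^{1-\nu}=R_0^{1-\nu}+(1-\nu)ct\ge(1-\nu)ct$. Since
$$
\frac{s}{1-\nu}=\frac{p-q}{2q-p} \qquad\mbox{and}\qquad
\frac{s-N}{1-\nu}=\frac{(N+1)(q_\star-q)}{2q-p},
$$
the estimate \eqref{alg} follows from \eqref{norms}.
\end{proof}

\subsection{Exponential decay}

\begin{proof}[Proof of Theorem~\ref{th:main}~(ii)]
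Here $Q=q=p/2$, so that $\nu=1$. Then $T_*=\infty$ and $R(t)=R_0e^{ct}$,
and \eqref{norms} gives \eqref{expo} with $C=c(s-N)$.
\end{proof}

\subsection{Extinction}

\begin{proof}[Proof of Theorem~\ref{th:main}~(iii)]
Here $q\le Q<p/2$, so that $\nu>1$. Then $R$ blows up at the finite time
$$
T_{\mathrm e}:=T_*=\frac{R_0^{1-\nu}}{c\,(\nu-1)}.
$$
By \eqref{norms} and the continuity of $u$, we have
$u(T_{\mathrm e})\equiv0$. Comparison with the zero solution gives
$u(t)\equiv0$ for all $t\ge T_{\mathrm e}$.
\end{proof}

\begin{remark}
For $q<p/2$, the inequality \eqref{conds} is strict at $s=q/(1-q)$, and
$\nu>1$ as soon as $s>q/(1-q)$. Since $u_0$ is bounded, its decay exponent
can always be lowered. Theorem~\ref{th:point} therefore gives extinction
whenever $u_0(x)\le C_0|x|^{-s}$ for some $s>q/(1-q)$. It does not give
extinction in the limit case $s=q/(1-q)$, which lies outside
Theorem~\ref{th:main} and is settled in \cite[Theorem~1.1]{IL18}.
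\end{remark}

\section{Viscosity solutions}\label{sec:visc}

Following \cite{IS,OS}, a function $\psi\in C^2((0,T)\times\RR^N)$ is
called \emph{admissible} if, near each point $(t_0,x_0)$ where
$\nabla\psi$ vanishes,
$$
|\psi(t,x)-\psi(t_0,x_0)-\partial_t\psi(t_0,x_0)(t-t_0)|
\le f(|x-x_0|)+o(|t-t_0|)
$$
for some $f\in C^2([0,\infty))$ with $f(0)=f'(0)=f''(0)=0$, $f''>0$ in
$(0,\infty)$, and $f'(r)^{p-2}f''(r)\to0$ as $r\to0$. We shall only use
that admissible functions are of class $C^2$.

\begin{definition}\label{def:vs}
A continuous function $w$ is a viscosity supersolution to \eqref{eq1} in
$(0,T)\times\RR^N$ if, for every admissible $\psi$ and at every local
minimum point of $w-\psi$,
$$
\cl\psi\ge0 \ \mbox{ if }\ \nabla\psi\ne0, \qquad
\partial_t\psi\ge0 \ \mbox{ if }\ \nabla\psi=0.
$$
Subsolutions are defined with local maximum points and the reverse
inequalities. A solution is both a subsolution and a supersolution.
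\end{definition}

In \cite{IL12} the definition is phrased with strict global extrema, which
makes no difference below. The comparison principle is needed only in the
following special case of \cite[Theorem~3.9]{OS}.

\begin{proposition}\label{pr:cp}
Let $p\in(1,2)$, $q>0$, and $T>0$. Let $v$ and $w$ be bounded and
uniformly continuous in $[0,T]\times\RR^N$, $v$ being a viscosity
subsolution and $w$ a viscosity supersolution to \eqref{eq1} in
$(0,T)\times\RR^N$. If $v(0)\le w(0)$ in $\RR^N$, then $v\le w$ in
$[0,T]\times\RR^N$.
\end{proposition}

It remains to justify the assertion used in the proof of
Theorem~\ref{th:point}.

\begin{lemma}\label{le:visc}
The function $W$ defined in \eqref{W} is a viscosity supersolution to
\eqref{eq1} in $(0,T_*)\times\RR^N$.
\end{lemma}

\begin{proof}
Let $\psi$ be of class $C^2$ and let $W-\psi$ have a local minimum at
$(t_0,x_0)$. For any unit vector $e$, the one-sided derivatives at
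$\tau=0$ of $\omega(\tau):=W(t_0,x_0+\tau e)$ then satisfy
$$
\omega'(0-)\le e\cdot\nabla\psi(t_0,x_0)\le\omega'(0+).
$$
This excludes $x_0=0$, where $\omega'(0-)=g(t_0)$ and
$\omega'(0+)=-g(t_0)$. It also excludes $|x_0|=R(t_0)$, where the choice
$e=x_0/|x_0|$ gives $\omega'(0-)=-g(t_0)$ and $\omega'(0+)=-2g(t_0)$.

Thus Lemma~\ref{le:class} applies at $(t_0,x_0)$, and at this point
$\partial_t\psi=\partial_tW$, $\nabla\psi=\nabla W\ne0$, and
$D^2\psi\le D^2W$. Now
$$
\Delta_p\psi=|\nabla\psi|^{p-2}\,
\mathrm{tr}\left[\bigl(I+(p-2)\,n\otimes n\bigr)D^2\psi\right], \qquad
n:=\frac{\nabla\psi}{|\nabla\psi|},
$$
and the matrix $I+(p-2)\,n\otimes n$ is positive definite since $p>1$.
Therefore $\Delta_p\psi\le\Delta_pW$ and $\cl\psi\ge\cl W\ge0$ at
$(t_0,x_0)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLSS02}
S.~Benachour, Ph.~Lauren\c{c}ot, D.~Schmitt, and Ph.~Souplet,
\emph{Extinction and non-extinction for viscous Hamilton-Jacobi equations
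in $\RR^N$}, Asymptot. Anal. \textbf{31} (2002), 229--246.

\bibitem{CIL}
M.~G.~Crandall, H.~Ishii, and P.-L.~Lions,
\emph{User's guide to viscosity solutions of second order partial
differential equations}, Bull. Amer. Math. Soc. \textbf{27} (1992), 1--67.

\bibitem{IL12}
R.~G.~Iagar and Ph.~Lauren\c{c}ot,
\emph{Positivity, decay, and extinction for a singular diffusion equation
with gradient absorption}, J. Funct. Anal. \textbf{262} (2012),
3186--3239, arXiv:1104.1513.

\bibitem{IL13a}
R.~G.~Iagar and Ph.~Lauren\c{c}ot,
\emph{Existence and uniqueness of very singular solutions for a fast
diffusion equation with gradient absorption}, J. London Math. Soc.
\textbf{87} (2013), 509--529, arXiv:1107.1303.

\bibitem{IL13b}
R.~G.~Iagar and Ph.~Lauren\c{c}ot,
\emph{Eternal solutions to a singular diffusion equation with critical
gradient absorption}, Nonlinearity \textbf{26} (2013), 3169--3195,
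arXiv:1201.3196.

\bibitem{IL14}
R.~G.~Iagar and Ph.~Lauren\c{c}ot,
\emph{Asymptotic behavior for a singular diffusion equation with gradient
absorption}, J. Differential Equations \textbf{256} (2014), 2739--2777,
arXiv:1301.5984.

\bibitem{IL18}
R.~G.~Iagar and Ph.~Lauren\c{c}ot,
\emph{Extinction for a singular diffusion equation with strong gradient
absorption revisited}, Adv. Nonlinear Stud. \textbf{18} (2018), 785--797,
arXiv:1711.09719.

\bibitem{ILS17}
R.~G.~Iagar, Ph.~Lauren\c{c}ot, and C.~Stinner,
\emph{Instantaneous shrinking and single point extinction for viscous
Hamilton-Jacobi equations with fast diffusion}, Math. Ann. \textbf{368}
(2017), 65--109, arXiv:1510.00500.

\bibitem{IS}
H.~Ishii and P.~E.~Souganidis,
\emph{Generalized motion of noncompact hypersurfaces with velocity having
arbitrary growth on the curvature tensor}, T\^ohoku Math. J. \textbf{47}
(1995), 227--250.

\bibitem{OS}
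M.~Ohnuma and K.~Sato,
\emph{Singular degenerate parabolic equations with applications to the
$p$-Laplace diffusion equation}, Comm. Partial Differential Equations
\textbf{22} (1997), 381--411.

\end{thebibliography}

\end{document}
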